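\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathbb J}
\newcommand{\nn}{\mathfrak n}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal bifurcation alternatives\\ for quasi-linear elliptic equations and systems%
\thanks{2020 {\it Mathematics Subject Classification.} 35B32, 35J35, 58E07.
{\it Key words and phrases.} Bifurcation, Rabinowitz alternative, Morse index, conjugate point.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the least number of solutions that bifurcate from a trivial branch of a variational
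quasi-linear elliptic system of order $2m$, in terms of the nullity $\nu$ and the jump $d$ of the
Morse index. The Rabinowitz alternative was known for $d=\nu>0$. We prove it for every $d>0$ when
the Lagrangian is analytic, and give $C^\infty$ counterexamples for all $0<d<\nu$. When $d=\nu>0$,
two derivatives of the Lagrangian and the Legendre--Hadamard condition suffice, with no growth
restrictions. For continuous increasing families of arbitrary open sets, we find a necessary and
sufficient condition for all conjugate times to force bifurcation.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that $u=0$ is, for every $\lambda$ near $0\in\R$, a critical point of
$$
\int_\Omega F(x,u,Du,\dots,D^mu;\lambda)\,dx,\qquad u:\Omega\subset\R^n\to\R^N .
$$
Suppose also that it has nullity $\nu$ at $\lambda=0$ and is nondegenerate for $\lambda\ne0$. Let
$d\le\nu$ be the absolute value of the jump of its Morse index at $\lambda=0$. The \emph{Rabinowitz
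alternative} \cite{Rab} is the assertion that at least one of the following is true.
\begin{enumerate}
\item[(i)] At $\lambda=0$ the trivial solution is not isolated.
\item[(ii)] For all small $\lambda\neq0$ there is a nontrivial solution, tending to $0$ with $\lambda$.
\item[(iii)] For all small $\lambda$ of one sign there are two nontrivial solutions, tending to $0$
with $\lambda$.
\end{enumerate}
Let $\nn$ be the number of bifurcating solutions for $\lambda<0$ plus the number for $\lambda>0$,
with $\nn=\infty$ in case (i); see (\ref{e:n}). The alternative says that $\nn\ge2$.

Lu \cite[Theorems 3.3, 3.5(2), 4.4, 4.6, 5.10]{LuII} proved the alternative for quasi-linear systems
by means of the abstract theory in \cite{LuI}. The hypotheses of each of these theorems force
$d=\nu$. The same is true of the later versions in \cite[Theorem 1.2]{LuNote} and
\cite[Theorem 1.19]{Lu26}. For $C^2$ functionals, $d>0$ is already enough for bifurcation, by
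results of Chow and Lauterbach \cite{CL} and Kielh\"ofer \cite{Kie}; see also \cite{FPR,PW}, and
\cite[Theorem 3.5(1)]{LuII} for the quasi-linear case. This raises the question whether $d>0$ is
enough for the alternative. Our main result answers it.

\begin{theorem}\label{th:main}
Under Hypotheses~\ref{hyp:S} and \ref{hyp:C}, with $\nu\ge1$, the number $\nn$ has the following
lower bounds:
$$
\begin{array}{l|ccc}
 & d=0 & 0<d<\nu & d=\nu\\ \hline
\text{general }F & 0&1&2\\
\text{analytic }F & 0&2&2\\
\text{even }F & 0&2d&2\nu
\end{array}
$$
For every pair $(d,\nu)$, each bound is attained by a scalar second order equation with a $C^\infty$
Lagrangian of the stated class. If $d>0$ and $\nn=1$, then there are bifurcating solutions of nullity
at least $d+1$.
\end{theorem}

Thus $d=\nu$ is exactly the range of validity of the alternative for smooth Lagrangians, and $d>0$ is
exactly the range for analytic ones. For $C^2$ functionals, the lower bounds of the first row go back
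to \cite{Rab,CL,Kie}, and those of the third row to Fadell and Rabinowitz \cite{FR} and Bartsch and
Clapp \cite{BC}. To our knowledge the following are new: the analytic bound for $0<d<\nu$, the examples
with $\nn=1$, the nullity estimate, and the validity of the whole table under
Hypothesis~\ref{hyp:S}. That hypothesis asks for two derivatives of $F$ in $(u,\dots,D^mu)$, H\"older
continuity in $x$, continuity in $\lambda$, and the Legendre--Hadamard condition. By comparison,
\cite[Theorem 4.4]{LuII} needs at least seven derivatives in all variables and the stronger Legendre
condition.

Section~\ref{sec:2} states the hypotheses and an abstract theorem. Section~\ref{sec:3} applies it to
systems with growth restrictions, and Section~\ref{sec:4} to systems without them.
Section~\ref{sec:5} proves optimality, also for a prescribed linearization. Section~\ref{sec:6} treats
varying domains, where we remove the star-shapedness assumed in \cite{PoWa} and
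\cite[Theorems 5.6, 5.9, 5.10]{LuII}. Under growth restrictions we also remove all smoothness of the
domains and of the dependence on $x$. The two appendices prove the results behind the abstract theorem.

\section{Hypotheses and preliminaries}\label{sec:2}

Let $m,n,N\ge1$ and let $\Omega\subset\R^n$ be bounded and open. Let $\Lambda\ni0$ be an open
interval, which we shrink when convenient. Write $\J$ for the Euclidean space of all
$\xi=(\xi_\alpha)_{|\alpha|\le m}$ with $\xi_\alpha\in\R^N$. Put $Ju=(D^\alpha u)_{|\alpha|\le m}$ and
$\|u\|=\|Ju\|_{L^2}$. Given closed subspaces $V_\lambda\subset W^{m,2}(\Omega,\R^N)$, we study
\begin{equation}\label{e:E}
u\in V_\lambda,\qquad \int_\Omega F_\xi(x,Ju;\lambda)\cdot J\phi\,dx=0\quad\forall\phi\in V_\lambda .
\end{equation}
We always assume that $u=0$ is a solution for every $\lambda$. The Morse index and nullity of a
solution $u$ are those of the form $\int_\Omega F_{\xi\xi}(x,Ju;\lambda)Jv\cdot J\phi\,dx$ on
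$V_\lambda$. For $u=0$ we denote them by $\mu_\lambda$ and $\nu_\lambda$, and we write
$$
A_\lambda(x)=F_{\xi\xi}(x,0;\lambda),\qquad b_\lambda(v,\phi)=\int_\Omega A_\lambda Jv\cdot J\phi\,dx .
$$
We call $F$ \emph{even} if it is even in $\xi$. The family $V_\lambda$ is \emph{continuous at $0$} if
the orthogonal projections $P_\lambda$ onto $V_\lambda$ converge strongly to $P_0$ as $\lambda\to0$.

Let $p_\alpha=2n/(n-2(m-|\alpha|))$ if $2(m-|\alpha|)<n$. Let $p_\alpha$ be any number in $(2,\infty)$
if $2(m-|\alpha|)=n$, and let $p_\alpha=\infty$ otherwise. Put
$\sigma_{\alpha\beta}=1-1/p_\alpha-1/p_\beta$. This number is positive unless $|\alpha|=|\beta|=m$,
when it is zero.

\begin{hypothesis}[with growth restrictions]\label{hyp:G}
Either $H=W^{m,2}_0(\Omega,\R^N)$, or $H=W^{m,2}(\Omega,\R^N)$ and the Sobolev and Rellich embeddings
hold on $\Omega$. The family $V_\lambda\subset H$ is continuous at $0$. The function $F$ is measurable
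in $x$ and $C^2$ in $\xi$, $F_{\xi\xi}$ is continuous in $(\xi,\lambda)$, and
$F_{\xi_\alpha}(\cdot,0;\lambda)\in L^{p_\alpha'}(\Omega)$. There are $c,C>0$ and
$1\le g\in L^1(\Omega)$ such that
$$
|F_{\xi_\alpha\xi_\beta}|\le C\Big(g(x)+\sum_{p_\gamma<\infty}|\xi_\gamma|^{p_\gamma}\Big)^{\sigma_{\alpha\beta}},
\qquad
\sum_{|\alpha|=|\beta|=m}F_{\xi_\alpha\xi_\beta}\,a_\beta\cdot a_\alpha\ge c\sum_{|\alpha|=m}|a_\alpha|^2
$$
for all $a_\alpha\in\R^N$, at every $(x,\xi;\lambda)$ such that $|\xi_\gamma|\le1$ whenever
$p_\gamma=\infty$.
\end{hypothesis}

\begin{hypothesis}[without growth restrictions]\label{hyp:S}
$\partial\Omega$ is of class $C^{m,\theta}$ for some $\theta\in(0,1)$, and
$V_\lambda=H=W^{m,2}_0(\Omega,\R^N)$. The function $F$ is defined for $x\in\overline\Omega$ and
$(\xi,\lambda)$ near $0$. It is $C^2$ in $\xi$, and $F_{\xi\xi}$ is continuous in all variables. The
functions $F_\xi(\cdot,\xi;\lambda)$ form a bounded set in $C^{0,\theta}(\overline\Omega)$, and
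$A_0\in C^{0,\theta}(\overline\Omega)$. For some $c>0$,
\begin{equation}\label{e:LH}
\sum_{|\alpha|=|\beta|=m}\zeta^{\alpha+\beta}F_{\xi_\alpha\xi_\beta}(x,0;0)\,a\cdot a\ge c|\zeta|^{2m}|a|^2
\qquad\forall x\in\overline\Omega,\ \zeta\in\R^n,\ a\in\R^N .
\end{equation}
\end{hypothesis}

Under Hypothesis~\ref{hyp:S} we call $F$ \emph{analytic} if, near $(\xi,\lambda)=0$, $F_\xi$ is the sum
of a power series in $(\xi,\lambda)$ that converges absolutely in $C^{0,\theta}(\overline\Omega,\J)$.
Analyticity in $x$ is not required.

\begin{hypothesis}\label{hyp:C}
There are integers $\mu_\pm$ such that $\nu_\lambda=0$ and $\mu_\lambda=\mu_\pm$ for all small
$\lambda$ with $\pm\lambda>0$. We put $d=|\mu_+-\mu_-|$ and $\nu=\nu_0$.
\end{hypothesis}

Throughout, $\eta(t)=e^{1/t}$ for $t<0$ and $\eta(t)=0$ for $t\ge0$. This function is $C^\infty$ and
$\eta'\le0$. The family $-z^4-\eta(-\lambda)z^2$ shows that a jump of the index need not produce
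bifurcation if the condition $\nu_\lambda=0$ is omitted. This condition is explicit in
\cite[Theorem 1.19]{Lu26}, and we read it as part of \cite[Theorem 4.4]{LuII}.

Solutions are measured in the norm of $H$ under Hypothesis~\ref{hyp:G}, and in the norm of
$C^m(\overline\Omega)$ under Hypothesis~\ref{hyp:S}. The point $(0,0)$ is a \emph{bifurcation point}
if it is a limit of solutions $(\lambda_k,u_k)$ with $u_k\neq0$. If $u=0$ is not an isolated solution
at $\lambda=0$, we put $\nn=\infty$. Otherwise, let $n_\rho(\lambda)$ be the number of nontrivial
solutions of norm at most $\rho$, and put
\begin{equation}\label{e:n}
n^\pm=\lim_{\rho\to0}\ \liminf_{\lambda\to0^\pm}n_\rho(\lambda),\qquad \nn=n^-+n^+ .
\end{equation}
We use the same notation for the critical points of $\Phi_\lambda|_{V_\lambda}$ in the following
abstract setting.

\begin{hypothesis}\label{hyp:A}
$H$ is a real Hilbert space, $U\subset H$ is an open ball about $0$, and the family of closed
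subspaces $V_\lambda$ is continuous at $0$. The functionals $\Phi_\lambda\in C^1(U)$ satisfy
$\Phi_\lambda(0)=0$ and $P_\lambda\nabla\Phi_\lambda(0)=0$. Their gradients have self-adjoint
G\^ateaux derivatives $B_\lambda(u)$. For some $c,M>0$ and some compact self-adjoint operator $K$:
\begin{enumerate}
\item[(a)] $\|B_\lambda(u)\|\le M$, and $(\lambda,u)\mapsto B_\lambda(u)v$ is continuous for each $v\in H$;
\item[(b)] $(B_\lambda(u)v,v)\ge c\|v\|^2-(Kv,v)$ for all $(\lambda,u,v)\in\Lambda\times U\times H$.
\end{enumerate}
\end{hypothesis}

Such functionals need not be $C^2$, but their finite dimensional reductions are. The next two results
are proved in Appendices~\ref{app:A} and \ref{app:B}.

\begin{proposition}\label{prop:red}
Under Hypothesis~\ref{hyp:A}, $\mu_0$ and $\nu_0$ are finite. There are a closed ball
$\bar B_r\subset\R^{\nu_0}$, constants $\rho,C>0$ and, for small $\lambda$, injective maps
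$h_\lambda:\bar B_r\to V_\lambda$ with $|z|/2\le\|h_\lambda(z)\|\le C|z|$, such that
$f_\lambda=\Phi_\lambda\circ h_\lambda$ is $C^2$ and the following hold.
\begin{enumerate}
\item[\rm(i)] A point $z$ is critical for $f_\lambda$ if and only if $h_\lambda(z)$ is critical for
$\Phi_\lambda|_{V_\lambda}$. Every critical point of $\Phi_\lambda|_{V_\lambda}$ of norm at most
$\rho$ is of this form.
\item[\rm(ii)] The critical points $z$ and $h_\lambda(z)$ have the same nullity, and the Morse index of
$h_\lambda(z)$ exceeds that of $z$ by $\mu_0$.
\item[\rm(iii)] $f_\lambda\to f_0$ in $C^1(\bar B_r)$ as $\lambda\to0$. If $\Phi_\lambda$ is even, so
is $f_\lambda$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:fin}
Let $f_\lambda\in C^2(\bar B_r)$ satisfy $f_\lambda(0)=0$, $\nabla f_\lambda(0)=0$ and
$f_\lambda\to f_0$ in $C^1$, and let $0$ be the only critical point of $f_0$. Let $\lambda,\lambda'$ be
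sufficiently small. Suppose that $0$ is nondegenerate for $f_\lambda$ and $f_{\lambda'}$, with Morse
indices differing by $d>0$. Let $k$ be the total number of nonzero critical points of these two
functions. Then $k\ge1$. If $k=1$, the nonzero critical point has nullity at least $d+1$. If the
family is even, then $k\ge2d$.
\end{proposition}

\begin{theorem}\label{th:abs}
Under Hypothesis~\ref{hyp:A}:
\begin{enumerate}
\item[\rm(I)] $\mu_0\le\mu_\lambda\le\mu_\lambda+\nu_\lambda\le\mu_0+\nu_0$ for small $\lambda$. If
$\nu_0=0$, then $(0,0)$ is not a bifurcation point.
\end{enumerate}
If Hypothesis~\ref{hyp:C} also holds, then:
\begin{enumerate}
\item[\rm(II)] $d>0$ implies $\nn\ge1$. If $d>0$ and $\nn=1$, there are nontrivial solutions
$(\lambda_k,u_k)\to(0,0)$ of nullity at least $d+1$.
\item[\rm(III)] $d=\nu>0$ implies $\nn\ge2$.
\item[\rm(IV)] In the even case, $\nn\ge2d$.
\end{enumerate}
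\end{theorem}

\begin{proof}
Part (I) follows from Proposition~\ref{prop:red}. For the rest we may assume $d>0$ and $\nn<\infty$.
Shrink $r$ so that $0$ is the only critical point of $f_0$. The critical points of $f_\lambda$ then
tend to $0$ with $\lambda$. Hence, for each small $\rho$ and all $\lambda$ near $0$, $n_\rho(\lambda)$
is the number of nonzero critical points of $f_\lambda$. (This also shows that $\nn\ge2$ is equivalent
to the Rabinowitz alternative.) There are arbitrarily small $\lambda<0<\lambda'$ at which this number
equals $n^-$ and $n^+$, respectively. Proposition~\ref{prop:fin} applies with $k=\nn$ and gives (II)
and (IV). A critical point of a function on $\R^\nu$ cannot have nullity $\nu+1$, so (III) follows.
\end{proof}

\section{Bifurcations for systems under growth restrictions}\label{sec:3}

\begin{theorem}\label{th:G}
Under Hypothesis~\ref{hyp:G}, all conclusions of Theorem~\ref{th:abs} hold for (\ref{e:E}).
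\end{theorem}

\begin{proof}
We verify Hypothesis~\ref{hyp:A} for
$\Phi_\lambda(u)=\int_\Omega[F(x,Ju;\lambda)-F(x,0;\lambda)]dx$. Take $U$ so small that
$|D^\gamma u|\le1$ for $u\in U$ and $p_\gamma=\infty$. By the H\"older and Sobolev inequalities, the
formula
$$
(B_\lambda(u)v,\phi)=\int_\Omega F_{\xi\xi}(x,Ju;\lambda)Jv\cdot J\phi\,dx
$$
defines uniformly bounded operators. Write $B=B'+B''$, where $B'$ collects the terms with
$|\alpha|=|\beta|=m$.

Let $(\lambda_k,u_k)\to(\lambda,u)$. Every subsequence has a further subsequence along which each
$D^\gamma u_k$ converges almost everywhere and is dominated in $L^{p_\gamma}$. Along it, the
coefficients of $B'$ converge boundedly almost everywhere, and those of $B''$ converge in
$L^{1/\sigma_{\alpha\beta}}$. So $B'$ is strongly continuous and $B''$ is norm continuous, which gives
(a). Taylor's formula for $F$ and Fubini's theorem now show that $\Phi_\lambda\in C^1(U)$ and
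$\nabla\Phi_\lambda(u+v)-\nabla\Phi_\lambda(u)=\int_0^1B_\lambda(u+sv)v\,ds$. Thus $B_\lambda(u)$ is
the G\^ateaux derivative of the gradient.

The operator $B''_0(0)$ is compact. This follows from Rellich's theorem if its coefficients are
bounded, and in general by approximating them in $L^{1/\sigma_{\alpha\beta}}$. Shrink
$\Lambda\times U$ so that $\|B''_\lambda(u)-B''_0(0)\|\le c/2$. Since
$(B'_\lambda(u)v,v)\ge c\|v\|^2-c\|v\|^2_{W^{m-1,2}}$, condition (b) holds with constant $c/2$.
\end{proof}

\begin{remark}
After translation by the trivial solution, the nonlinear eigenvalue problems of
\cite[Section 3]{LuII} satisfy Hypothesis~\ref{hyp:G}; the function $g$ absorbs the translation.
Hypothesis~\ref{hyp:G} also allows critical growth in the lower order terms, nonlinear dependence on
$\lambda$, and moving spaces $V_\lambda$.
\end{remark}

\section{Bifurcations for systems with no growth restrictions}\label{sec:4}

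In this section and the next, $H=W^{m,2}_0(\Omega,\R^N)$ and
$X=H\cap C^{m,\theta}(\overline\Omega,\R^N)$, with $\|u\|_X=\|Ju\|_{C^{0,\theta}}$. We use
G\aa rding's inequality and Schauder regularity in divergence form; see
\cite[\S\S6.4--6.5, in particular Theorem 6.4.8]{Mor} and also \cite{DZ}.

\begin{proposition}\label{prop:lin}
Let $\Omega$ and $A_0$ be as in Hypothesis~\ref{hyp:S}. There are $c,C>0$ such that
$b_0(v,v)\ge2c\|v\|^2-C\|v\|_{L^2}^2$ on $H$. If $g\in C^{0,\theta}(\overline\Omega,\J)$,
$\kappa\in\R$, and $u\in H$ satisfies $b_0(u,\phi)+\kappa(u,\phi)_{L^2}=\int_\Omega g\cdot J\phi\,dx$
for all $\phi\in H$, then $u\in X$.
\end{proposition}

In particular, the kernel $E$ of $b_0$ is a finite dimensional subspace of $X$. Let $\pi$ be the
$L^2$-orthogonal projection onto $E$. The form $b_0(u,\phi)+(\pi u,\phi)_{L^2}$ is Fredholm of index
zero. Its kernel is trivial, as one sees by testing with $\phi=\pi u$. Hence
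\begin{equation}\label{e:S}
b_0(\mathcal Sg,\phi)+(\pi\mathcal Sg,\phi)_{L^2}=\int_\Omega g\cdot J\phi\,dx\qquad\forall\phi\in H
\end{equation}
defines a bounded operator $\mathcal S:L^2(\Omega,\J)\to H$. By Proposition~\ref{prop:lin} and the
closed graph theorem, $\mathcal S$ is also bounded from $C^{0,\theta}(\overline\Omega,\J)$ to $X$.

\begin{theorem}\label{th:S}
Under Hypothesis~\ref{hyp:S}, all conclusions of Theorem~\ref{th:abs} hold for (\ref{e:E}). If $F$ is
analytic, then $\nn\neq1$. In particular, for analytic $F$ the Rabinowitz alternative holds whenever
Hypothesis~\ref{hyp:C} holds with $d>0$.
\end{theorem}

\begin{proof}
{\bf Step 1} ({\it Truncate the Lagrangian}). Put
$$
R(x,\xi;\lambda)=F(x,\xi;\lambda)-F(x,0;\lambda)-F_\xi(x,0;\lambda)\cdot\xi-\tfrac12A_0(x)\xi\cdot\xi .
$$
Let $\omega(\tau)$ be the supremum of $|R_{\xi\xi}|$ over $x\in\overline\Omega$, $|\xi|\le2\tau$ and
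$|\lambda|\le\tau$. It tends to $0$ with $\tau$. On the same set, $|R_\xi|\le\omega(\tau)|\xi|$ and
$|R|\le\omega(\tau)|\xi|^2$. Fix a smooth radial function $\beta$ that equals $1$ for $|\xi|\le1$ and
is supported in $|\xi|<2$. Put $\tilde R=\beta(\xi/\tau)R$ and restrict to $|\lambda|<\tau$. Given
$\epsilon>0$, a small choice of $\tau$ gives $|\tilde R_{\xi\xi}|\le\epsilon$ everywhere. Both $R_\xi$
and $R=\int_0^1R_\xi(x,s\xi;\lambda)\cdot\xi\,ds$ are uniformly H\"older continuous in $x$. Therefore
\begin{equation}\label{e:hol}
\tilde R_\xi(x,0;\lambda)=0,\qquad
|\tilde R_\xi(x,\xi;\lambda)-\tilde R_\xi(x',\xi';\lambda)|\le\epsilon|\xi-\xi'|+C_\tau|x-x'|^\theta .
\end{equation}
Choose $\epsilon\le c$, with $c$ as in Proposition~\ref{prop:lin}, so that $\epsilon\|\mathcal S\|\le1/2$
for both operator norms of $\mathcal S$. By dominated convergence and G\aa rding's inequality,
$$
\Phi_\lambda(u)=\tfrac12b_0(u,u)+\int_\Omega\tilde R(x,Ju;\lambda)\,dx
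$$
satisfies Hypothesis~\ref{hyp:A}. It is even if $F$ is. Since $0$ solves (\ref{e:E}), a function
$u\in H\cap C^m(\overline\Omega)$ with $\sup|Ju|<\tau$ solves (\ref{e:E}) if and only if it is critical
for $\Phi_\lambda$. The two second variations at such a $u$ coincide.

\medskip\noindent{\bf Step 2} ({\it Show that small critical points are small in $C^m$}). For $e\in E$
define
$$
\Gamma_{e,\lambda}(v)=e-\mathcal S\tilde R_\xi(\cdot,Jv;\lambda).
$$
This is a $\frac12$-contraction of $H$. By (\ref{e:S}), $u$ is critical for $\Phi_\lambda$ if and only
if $u=\Gamma_{\pi u,\lambda}(u)$. Let $u$ be critical with $\|u\|\le1$. By (\ref{e:hol}),
$$
\|\Gamma_{\pi u,\lambda}(v)\|_X\le\tfrac12\|v\|_X+C_1\qquad\forall v\in X,
$$
where $C_1$ is independent of $u$ and $\lambda$. The iterates of $0$ under $\Gamma_{\pi u,\lambda}$
converge to $u$ in $H$ and have $X$-norm at most $2C_1$. Hence $\|u\|_X\le2C_1$. The embedding
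$X\subset C^m(\overline\Omega)$ is compact, so critical points that tend to $0$ in $H$ also tend to $0$
in $C^m$. Thus (\ref{e:E}) and $\Phi_\lambda$ have the same small solutions, and Theorem~\ref{th:abs}
applies.

\medskip\noindent{\bf Step 3} ({\it Treat the analytic case}). Since $C^{0,\theta}$ is a Banach
algebra, $(v,\lambda)\mapsto R_\xi(\cdot,Jv;\lambda)$ is an analytic map into $C^{0,\theta}$ near
$0\in X\times\R$. Its $v$-derivative vanishes at the origin. By the analytic implicit function theorem,
the equation $v=e-\mathcal SR_\xi(\cdot,Jv;\lambda)$ has a small analytic solution
$v=v(e,\lambda)\in X$, with $v(0,\lambda)=0$. For small $(e,\lambda)$ this solution is the unique fixed
point of $\Gamma_{e,\lambda}$. Hence $(u,\lambda)\mapsto(\pi u,\lambda)$ identifies the small solutions
of (\ref{e:E}) with the germ at the origin of the real analytic set
$$
Z=\{(e,\lambda)\in E\times\R:\ \pi v(e,\lambda)=e\}.
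$$

Suppose that $\nn=1$, say $n^-=0$ and $n^+=1$. Intersect $Z$ with a small closed box about the origin,
chosen so that the fibre over $\lambda=0$ is $\{0\}$. For each $k$, the set of $\lambda$ whose fibre
has exactly $k$ points is subanalytic. It is therefore a finite union of points and intervals
\cite{BM}. So the fibre is $\{0\}$ for all small $\lambda\le0$, and it is $\{0,e(\lambda)\}$ with
$e(\lambda)\ne0$ for all small $\lambda>0$. The function $e(\lambda)$ is subanalytic, hence continuous
for small $\lambda>0$, and it tends to $0$. Near the origin, $Z$ thus consists of three arcs with a
common endpoint, and its link consists of three points. But by Sullivan's theorem \cite{Sul}, the link
of any point of a real analytic set has even Euler characteristic. This contradiction proves $\nn\ne1$.
\end{proof}

The use of analytic sets in bifurcation theory goes back at least to Dancer \cite{Dan}.

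\section{Optimality of the bounds}\label{sec:5}

The bounds can be attained even when the whole linearized problem is prescribed.

\begin{theorem}\label{th:opt}
Let $\lambda\mapsto A_\lambda\in C^{0,\theta}(\overline\Omega)$ be an analytic family of symmetric
matrix functions. Suppose that $\frac12A_\lambda\xi\cdot\xi$ satisfies Hypotheses~\ref{hyp:S} and
\ref{hyp:C} with $\nu\ge1$, and that
\begin{equation}\label{e:sep}
E\ni e\mapsto Je(x_0)\in\J\quad\text{is injective for some }x_0\in\Omega .
\end{equation}
Then each applicable bound in Theorem~\ref{th:main} is attained by a Lagrangian $F$ of the stated class
that satisfies Hypothesis~\ref{hyp:S}, is $C^\infty$ in $(\xi,\lambda)$, and has
$F_{\xi\xi}(\cdot,0;\lambda)=A_\lambda$. When $d=0$, $F$ can be chosen so that no bifurcation occurs.
\end{theorem}

We first treat the finite dimensional case. In the models with $\nn=1$, two critical points required by
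Morse theory are merged into one degenerate point. The possibility of such merging is familiar from the
work of Takens \cite{Tak}. For the absence of bifurcation when $d=0$, compare Alexander and
Fitzpatrick \cite{AF}.

\begin{lemma}\label{lem:mod}
Let $L_\lambda$ be an analytic family of symmetric $\nu\times\nu$ matrices with $L_0=0$. Suppose that
$L_\lambda$ is invertible for $\lambda\ne0$ and that its index jumps by $d$. There are $C^\infty$
families $f_\lambda(z)=\frac12L_\lambda z\cdot z+O(|z|^3)$ of each of the following kinds:
\begin{enumerate}
\item[\rm(a)] if $d=0$: even, analytic, and without nonzero critical points;
\item[\rm(b)] if $d>0$: even and analytic, with $\nn=2d$;
\item[\rm(c)] if $d>0$: analytic, with $\nn=2$;
\item[\rm(d)] if $0<d<\nu$: with $\nn=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1} ({\it Diagonalize and prove (a)}). By Rellich's theorem \cite[Chapter II, \S6]{Kato},
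$L_\lambda$ has analytic eigenvalues and an analytic orthonormal basis of eigenvectors. After a linear
change of $z$, analytic in $\lambda$, we have
$$
\tfrac12L_\lambda z\cdot z=\sum_i\varepsilon_i\lambda^{k_i}z_i^2,\qquad\varepsilon_i=\pm1,\quad k_i\ge1 .
$$
Call $z_i$ \emph{neutral} if $k_i$ is even. Otherwise call it \emph{positive} or \emph{negative}
according to the sign $\varepsilon_i$. Replacing $\lambda$ by $-\lambda$ if necessary, we may assume
that there are $d$ more negative coordinates than positive ones.

For a neutral coordinate $s$, and for a pair $(s,t)$ of a positive and a negative coordinate, use the
functions
\begin{equation}\label{e:blocks}
\pm(\lambda^{2j}s^2+s^4),\qquad \lambda^ks^2-\lambda^lt^2+st(s^2+t^2)\quad(k,l\text{ odd}).
\end{equation}
The first has no nonzero critical point. The critical points of the second satisfy
$2\lambda^ks=-t(3s^2+t^2)$ and $2\lambda^lt=s(s^2+3t^2)$. If one of $s,t$ vanishes, so does the other.
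If neither does, multiplying the equations gives $\lambda^{k+l}<0$, which is impossible. A sum of such
functions in separate variables proves (a).

Now let $d>0$. Choose $d$ negative coordinates $y=(y_1,\dots,y_d)$, with exponents $2j_i+1$, and put
$$
w_i=\lambda^{2j_i}y_i^2+y_i^4,\qquad w=w_1+\dots+w_d .
$$
Both $w_i$ and $\partial w_i/\partial y_i$ vanish only at $y_i=0$. In each step below we define a
function of $y$ and at most two more coordinates. The remaining coordinates are neutral or can be
grouped into opposite pairs. For them we add the functions (\ref{e:blocks}), which does not change $\nn$.

\medskip\noindent{\bf Step 2} ({\it Prove (b)}). Take $f_\lambda=(\sum_kk\,w_k-\lambda)w$. At a
critical point with $y_i\ne0$ we have $\sum_kk\,w_k+iw=\lambda$. This can hold for only one $i$, and it
then reads $2i\,w_i=\lambda$. So there are exactly $2d$ nonzero critical points for $\lambda>0$, all
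tending to $0$, and none for $\lambda\le0$.

\medskip\noindent{\bf Step 3} ({\it Prove (c)}). Take $f_\lambda=(y_1-\lambda)w$. If $y_1=\lambda$ at a
critical point, then $0=\partial f_\lambda/\partial y_1=w$. So a nonzero critical point has
$y_1\ne\lambda$, and hence $y_2=\dots=y_d=0$. For $\lambda=0$ there is no such point. For
$\lambda\ne0$, put $y_1=\lambda\sigma$ with $\sigma\neq0$. The remaining equation is
$$
\sigma^2(5\sigma-4)+\lambda^{2j_1-2}(3\sigma-2)=0 .
$$
Its left side is negative for $\sigma\le2/3$, strictly increasing for $\sigma\ge2/3$, and positive at
$\sigma=4/5$. Hence $n^-=n^+=1$.

\medskip\noindent{\bf Step 4} ({\it Prove (d) when there is a neutral coordinate $t$}). Replacing
$f_\lambda$ by $-f_{-\lambda}$ reverses the signs of the neutral coordinates only. So we may assume
that the quadratic term in $t$ is $-\lambda^{2j}t^2$, with $j\ge1$. Take
$$
f_\lambda=(t-\lambda)w-2\int_0^ts\big((s-\lambda)^{2j}+\eta(s)\big)ds .
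$$
A critical point with $y\ne0$ would have $t=\lambda$ and $w=2t\eta(t)\le0$, which is impossible. A
point $(t,0)$ is critical exactly when $t=0$ or $t=\lambda>0$. Hence $n^-=0$ and $n^+=1$.

\medskip\noindent{\bf Step 5} ({\it Prove (d) when there is no neutral coordinate}). Since $d<\nu$,
there are a further negative coordinate $t$ and a positive coordinate $s$. Let their exponents be
$2j+1$ and $2l+1$. Put
$$
a(t)=\lambda^{2j}t^2+t^4,\qquad c(s)=\lambda^{2l}s^2+s^4,\qquad Q=a+w-c,
$$
and take
\begin{equation}\label{e:half}
f_\lambda=\tfrac12Q^2-\lambda Q+ts^3-sw-s\eta(t).
\end{equation}
With $\kappa=\lambda-Q$, the critical points are the solutions of
$$
s(s^2-\eta')=\kappa a',\qquad 3ts^2-w-\eta=-\kappa c',\qquad(\kappa+s)y=0 .
$$
Here $a'$ has the sign of $t$ and $c'$ has the sign of $s$.

Suppose $y\ne0$. Then $\kappa=-s$, and the second equation gives $0<w=3ts^2-\eta-sc'$. This forces
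$t>0$ and $s\ne0$. The first equation then gives $s^2=-a'<0$, a contradiction.

So $y=0$. Eliminating $\kappa$ from the first two equations gives
$$
sc'(s^2-\eta')+3ta's^2+(-a'\eta)=0 .
$$
All three terms are nonnegative. Hence $s=0$ and $t\ge0$, and the equations reduce to
$(\lambda-a(t))a'(t)=0$. For $\lambda>0$ this has exactly one positive root, which tends to $0$. For
$\lambda\le0$ it has none. Again $n^-=0$ and $n^+=1$.
\end{proof}

These models are degenerate, so an approximate realization by a differential equation would not be
enough. The next proof realizes their critical points exactly.

\begin{proof}[Proof of Theorem~\ref{th:opt}]
{\bf Step 1} ({\it Deform the kernel}). We regard $e\in X^\nu$ as a linear map $\R^\nu\to X$, and
$Je(x)$ as a linear map $\R^\nu\to\J$. Let $e_0$ be a basis of $E$. By (\ref{e:sep}), $Je_0(x)$ is
injective for all $x$ in some closed ball in $\Omega$. Choose a smooth $\chi\ge0$, supported in the
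interior of this ball, with $\int\chi\,dx=1$. For $e$ near $e_0$ put
$$
T[e]=\big((Je)^\top Je\big)^{-1}(Je)^\top
$$
on the ball. This left inverse of $Je$ is an analytic function of $e$ with values in $C^{0,\theta}$.

We claim that there are analytic families $e_\lambda\in X^\nu$ and $L_\lambda\in\R^{\nu\times\nu}$,
with $L_0=0$, such that $T_\lambda=T[e_\lambda]$ and
$\ell_\lambda(\phi)=\int_\Omega\chi T_\lambda J\phi\,dx$ satisfy
\begin{equation}\label{e:real}
T_\lambda Je_\lambda=I\ \text{ on }\operatorname{supp}\chi,\qquad
b_\lambda(e_\lambda z,\phi)=L_\lambda z\cdot\ell_\lambda(\phi)\quad\forall z\in\R^\nu,\ \phi\in H .
\end{equation}
The first identity is automatic. The second is equivalent to the equation
$\mathcal S(A_\lambda Je-\chi T[e]^\top L)=0$ in $X^\nu$. We look for $e=e_0+v$ with $\pi v=0$. The
equation holds at $(v,L,\lambda)=0$. There its derivative with respect to $(v,L)$ acts on each column by
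$$
(X\cap\ker\pi)\times\R^\nu\ni(v,y)\mapsto v-\mathcal S(\chi T[e_0]^\top y)\in X .
$$
By (\ref{e:S}), $(\pi\mathcal S(\chi T[e_0]^\top y),e_0z)_{L^2}=y\cdot z$. So
$y\mapsto\pi\mathcal S(\chi T[e_0]^\top y)$ is an isomorphism onto $E$, and the derivative is
invertible. The analytic implicit function theorem proves the claim. Since $\ell_\lambda(e_\lambda z)=z$,
we have $L_\lambda z\cdot z'=b_\lambda(e_\lambda z,e_\lambda z')$. In particular, $L_\lambda$ is symmetric.

\medskip\noindent{\bf Step 2} ({\it Compare the indices}). Consider the operator
$$
\mathcal M_\lambda:H\times\R^\nu\to H^*\times\R^\nu,\qquad
(v,y)\mapsto\big(b_\lambda(v,\cdot)+y\cdot\ell_\lambda,\ \ell_\lambda(v)\big).
$$
The operator $\mathcal M_0$ is Fredholm of index zero. If $\mathcal M_0(v,y)=0$, testing on $E$ gives
$y=0$. Then $v\in E$ and $\ell_0(v)=0$, so $v=0$. Hence $\mathcal M_\lambda$ has a uniformly bounded
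inverse for small $\lambda$.

By (\ref{e:real}), the decomposition $H=e_\lambda\R^\nu\oplus\ker\ell_\lambda$ is
$b_\lambda$-orthogonal. On $\ker\ell_0$ the form $b_0$ is represented by an invertible operator of Morse
index $\mu_0$. The maps $v\mapsto v-e_\lambda\ell_\lambda(v)$ are isomorphisms
$\ker\ell_0\to\ker\ell_\lambda$ close to the identity. So $b_\lambda$ is nondegenerate of index $\mu_0$
on $\ker\ell_\lambda$. Therefore
\begin{equation}\label{e:ind}
\nu_\lambda=\dim\ker L_\lambda,\qquad\mu_\lambda=\mu_0+\operatorname{index}L_\lambda ,
\end{equation}
and Lemma~\ref{lem:mod} applies to $L_\lambda$.

\medskip\noindent{\bf Step 3} ({\it Construct the Lagrangian}). Let
$f_\lambda(z)=\frac12L_\lambda z\cdot z+G_\lambda(z)$ be one of the families of Lemma~\ref{lem:mod}, and
put
$$
F(x,\xi;\lambda)=\tfrac12A_\lambda(x)\xi\cdot\xi+\chi(x)G_\lambda(T_\lambda(x)\xi).
$$
This Lagrangian satisfies Hypothesis~\ref{hyp:S} and has the prescribed Hessian at $\xi=0$. It is
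analytic, or even, if $f_\lambda$ is. Given $u$ small in $C^m$, put $z=\ell_\lambda(u)$ and
$v=u-e_\lambda z$, so that $\ell_\lambda(v)=0$. By (\ref{e:real}), equation (\ref{e:E}) reads
$$
b_\lambda(v,\phi)+\nabla f_\lambda(z)\cdot\ell_\lambda(\phi)
=-\int_\Omega\chi\big[\nabla G_\lambda(z+T_\lambda Jv)-\nabla G_\lambda(z)\big]\cdot T_\lambda J\phi\,dx .
$$
Since $D^2G_\lambda(z)=O(|z|)$, the bound on $\mathcal M_\lambda^{-1}$ shows that a solution satisfies
$$
\|v\|+|\nabla f_\lambda(z)|\le C\|u\|_{C^m}\|v\| .
$$
Thus $v=0$ and $\nabla f_\lambda(z)=0$. Conversely, these two conditions imply the equation. The small
solutions of (\ref{e:E}) are therefore exactly the functions $e_\lambda z$, where $z$ is a small
critical point of $f_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The lower bounds and the nullity estimate are contained in Theorem~\ref{th:S}. For optimality, let
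$\Omega$ be the unit ball of $\R^\nu$, let $m=N=1$, and let
$b_0(u,u)=\int_\Omega(|\nabla u|^2-\lambda_2u^2)dx$, where $\lambda_2$ is the second Dirichlet
eigenvalue. The kernel has the basis $e_0=(x_i\varphi(|x|))_{1\le i\le\nu}$, with $\varphi(0)\ne0$. So
(\ref{e:sep}) holds at $x_0=0$. Put $T=T[e_0]$ and
$$
L_\lambda=\operatorname{diag}(-\lambda I_d,\lambda^2I_{\nu-d}),\qquad
A_\lambda=A_0+\chi T^\top L_\lambda T .
$$
Then (\ref{e:real}) holds with $e_\lambda=e_0$. By (\ref{e:ind}), Hypothesis~\ref{hyp:C} holds with the
given $d$ and $\nu$. Step 3 above now provides the required Lagrangians, which are $C^\infty$ in all
variables.
\end{proof}

\begin{example}[half of a pitchfork]
The alternative can fail even for a semilinear eigenvalue problem whose eigenvalues cross zero
transversally. Let $\Omega$ be smooth and connected, and let $\varphi>0$ be its first Dirichlet
eigenfunction, with eigenvalue $\lambda_1$. Let $0\le\chi\in C_c^\infty(\Omega)$ have integral $1$. On
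$\R^3$ put
$$
Q=t^2+y^2-s^2,\qquad f(t,y,s)=\tfrac12Q^2+ts^3-sy^2-s\eta(t),
$$
and consider, for $u:\Omega\to\R^3$,
$$
-\Delta u-\lambda_1u+\frac\chi\varphi\nabla f\Big(\frac u\varphi\Big)
=\lambda\,\frac\chi\varphi\nabla Q\Big(\frac u\varphi\Big),\qquad u|_{\partial\Omega}=0 .
$$
The identities (\ref{e:real}) hold with $e_\lambda z=\varphi z$, $T_\lambda\xi=\xi_0/\varphi$ and
$L_\lambda=-2\lambda\operatorname{diag}(1,1,-1)$. So Steps 2 and 3 above apply. The analysis of
(\ref{e:half}) applies unchanged with $a=t^2$, $w=y^2$ and $c=s^2$. The Morse index changes from $1$ to
$2$, and the only small nontrivial solutions are
$$
u=\sqrt\lambda\,(\varphi,0,0),\qquad\lambda>0 .
$$
Hence the semi-definiteness assumption (b) in \cite[Theorem 4.6]{LuII} cannot be replaced by a change of
the Morse index.
\end{example}

\begin{remark}
Condition (\ref{e:sep}) cannot simply be omitted from Theorem~\ref{th:opt}. Suppose that $\Omega$ has
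two components, and that on each of them one simple eigenvalue crosses zero, in opposite directions.
Then $d=0$, but Theorem~\ref{th:S} applied to one component gives $\nn\ge2$ for every $F$. We do not know
whether (\ref{e:sep}) can be omitted for connected $\Omega$.
\end{remark}

\section{Bifurcations from increasing families of domains}\label{sec:6}

Let $I$ be an open interval, and let $\Omega_t$, $t\in I$, be an increasing family of open subsets of
$\Omega$. We regard $V_t=W^{m,2}_0(\Omega_t,\R^N)$ as a subspace of $H=W^{m,2}_0(\Omega,\R^N)$. Call the
family \emph{continuous} if
\begin{equation}\label{e:cont}
\overline{\textstyle\bigcup_{s<t}V_s}=V_t=\textstyle\bigcap_{s>t}V_s\qquad\forall t\in I .
\end{equation}
By monotone convergence of orthogonal projections, $t\mapsto P_t$ is then strongly continuous. It is not
norm continuous, as required in \cite{CW}, unless $V_t$ is constant. For example, (\ref{e:cont}) holds
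for $\Omega_t=t\Omega_*$, where $\Omega_*$ is any bounded open set that is star-shaped about $0$. Indeed,
dilations act strongly continuously on $W^{m,2}(\R^n)$ and permute the spaces $V_t$. In general the sets
$\Omega_t$ need not be homeomorphic; see Huang \cite{Hu} for a linear index theorem that allows changes
of topology.

Let $F=F(x,\xi)$ be such that $u=0$ solves the Dirichlet problem on each $\Omega_t$. Let $b$ be the
second variation at $0$ and let $E_t$ be its kernel on $V_t$. A time $t$ is \emph{conjugate} if
$E_t\ne\{0\}$. It is a \emph{bifurcation time} if $(t,0)$ is a bifurcation point. Consider the condition
\begin{equation}\label{e:U}
E_t\cap V_s=\{0\}\qquad\text{whenever }s<t .
\end{equation}
It holds if each $\Omega_t$ is connected, $\Omega_t\setminus\overline\Omega_s\ne\emptyset$ for $s<t$, and
the linearized system has the weak unique continuation property on $\Omega_t$. It also holds if
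$\overline\Omega_s\subset\Omega_t$ for $s<t$ and that system has no nontrivial solution of compact
support. These are the two kinds of assumption under which Smale's index theorem \cite{Sma} is used in
\cite[Section 5]{LuII}. Step 1 below is the usual monotonicity argument behind that theorem.

\begin{theorem}\label{th:dom}
Let the family $\Omega_t$ be continuous, and let $F$ be as in Hypothesis~\ref{hyp:G}. Then every
bifurcation time is conjugate, and the following are equivalent:
\begin{enumerate}
\item[\rm(a)] condition (\ref{e:U}) holds;
\item[\rm(b)] the conjugate times are isolated;
\item[\rm(c)] for every such Lagrangian with second variation $b$, every conjugate time is a bifurcation
time.
\end{enumerate}
When they hold, the Rabinowitz alternative holds at every conjugate time $t$, and $\nn\ge2\nu_t$ if $F$
is even.
\end{theorem}

\begin{proof}
Theorem~\ref{th:G} applies at every $t_0\in I$, with $\lambda=t-t_0$. Its conclusion (I) gives the first
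assertion.

\medskip\noindent{\bf Step 1} ({\it Assume (a)}). Let $E_t^-$ be the negative spectral subspace of $b$
on $V_t$, and let $s<t$. The form $b$ is nonpositive on $E_s^-\oplus E_s$. On the $b$-orthogonal
complement of $E_t^-$ in $V_t$ we have $b(v,v)\ge0$, with equality only for $v\in E_t$. Intersecting these
two spaces gives
\begin{equation}\label{e:dim}
\dim(E_t\cap V_s)\ge\mu_s+\nu_s-\mu_t .
\end{equation}
This inequality does not use (a). With (a), it yields $\mu_t\ge\mu_s+\nu_s$. Combining this with (I), we
get for $t$ near $t_0$
$$
\mu_{t_0}+\nu_{t_0}\le\mu_t\le\mu_t+\nu_t\le\mu_{t_0}+\nu_{t_0}\quad(t>t_0),\qquad
\mu_{t_0}\le\mu_t\le\mu_t+\nu_t\le\mu_{t_0}\quad(t<t_0).
$$
So Hypothesis~\ref{hyp:C} holds with $d=\nu_{t_0}$. This proves (b). Conclusions (III) and (IV) give (c)
and the last assertion.

\medskip\noindent{\bf Step 2} ({\it Assume that (a) fails}). A nonzero element of $E_t\cap V_s$ lies in
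$E_\tau$ for all $\tau\in[s,t]$, so (b) fails. The integers $\mu_\tau$ and $\mu_\tau+\nu_\tau$ are
nondecreasing in $\tau$. Hence both are constant on some open interval $I'\subset(s,t)$. For
$\sigma<\tau$ in $I'$, (\ref{e:dim}) gives $E_\tau\subset V_\sigma$. Thus $E_\tau\subset E_\sigma$, and
the two spaces are equal by dimension. So $E_\tau$ is a fixed nonzero space $E$ for $\tau\in I'$.

Take $2<p<p_0$, where $p_0$ is the exponent $p_\alpha$ for $\alpha=0$. The Lagrangian
$\frac12F_{\xi\xi}(x,0)\xi\cdot\xi+\frac1p|\xi_0|^p$ satisfies Hypothesis~\ref{hyp:G} and has second
variation $b$. Suppose that it has nontrivial solutions $(t_k,u_k)\to(\tau,0)$ with $\tau\in I'$. The
functions $v_k=u_k/\|u_k\|$ satisfy
$$
b(v_k,\phi)=-\|u_k\|^{p-2}\int_\Omega|v_k|^{p-2}v_k\cdot\phi\,dx\qquad\forall\phi\in V_{t_k}.
$$
Along a subsequence, $v_k$ converges weakly in $H$ and strongly in $L^p$ to some $v\in V_\tau$. Taking
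$\phi=P_{t_k}\phi'$ with $\phi'\in V_\tau$ shows that $v\in E$. Taking $\phi=v_k$ gives
$c\le(Kv_k,v_k)$, by Hypothesis~\ref{hyp:A}(b), so $v\ne0$. Finally, take $\phi=v\in E=E_{t_k}$. The left
side vanishes, so $\int|v_k|^{p-2}v_k\cdot v\,dx=0$. In the limit $\int|v|^pdx=0$, a contradiction. Hence
(c) fails.
\end{proof}

\begin{theorem}\label{th:dom2}
Let $F=F(x,\xi)$ be as in Hypothesis~\ref{hyp:S}. Let $\Omega_*$ be a bounded open set with
$C^{m,\theta}$ boundary. Suppose that the increasing family is given by $\Omega_t=\varphi_t(\Omega_*)$,
where the $\varphi_t:\overline\Omega_*\to\overline\Omega_t$ are diffeomorphisms that depend continuously
on $t$ in $C^{m,\theta}$. If (\ref{e:U}) holds, the bifurcation times are exactly the conjugate times.
These times are isolated, the Rabinowitz alternative holds at each of them, and $\nn\ge2\nu_t$ if $F$ is
even.
\end{theorem}

\begin{proof}
By the chain rule, $J(u\circ\varphi_t^{-1})\circ\varphi_t=\Theta_tJu$. The matrices $\Theta_t(x)$ are
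invertible, triangular with respect to the order of differentiation, and continuous in $t$ with values in
$C^{0,\theta}$. The problem on $\Omega_t$ is therefore equivalent to the problem on $\Omega_*$ with
Lagrangian
$$
|\det D\varphi_t(x)|\,F(\varphi_t(x),\Theta_t(x)\xi).
$$
Up to a positive factor, this change replaces $\zeta$ in (\ref{e:LH}) by $(D\varphi_t)^{-\top}\zeta$. So
the new Lagrangian satisfies Hypothesis~\ref{hyp:S} near each $t_0$. Indices and nullities are
unchanged. Now repeat Step 1 of the previous proof, with Theorem~\ref{th:S} in place of
Theorem~\ref{th:G}.
\end{proof}

\begin{remark}
Theorems~\ref{th:dom} and \ref{th:dom2} extend the statements of \cite[Theorems 5.6, 5.9, 5.10]{LuII} at
interior times. Endpoints have to be excluded. For example, let $\lambda_1$ be the first eigenvalue of a
star-shaped $\Omega$, and consider $-\Delta u=\lambda_1u-|u|^{p-2}u$ on $t\Omega$ for $t\le1$. The time
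$t=1$ is conjugate, but testing with $u$ shows that every solution is trivial.
\end{remark}

\appendix
\section{Appendix: Proof of Proposition~\ref{prop:red}}\label{app:A}

We use a saddle point reduction in the spirit of Amann \cite{Am}, adapted to moving subspaces.
Subtracting $(\nabla\Phi_\lambda(0),u)$ from $\Phi_\lambda(u)$ does not change
$\Phi_\lambda|_{V_\lambda}$. We may therefore assume that $\nabla\Phi_\lambda(0)=0$. Then
$\nabla\Phi_\lambda(u)=\int_0^1B_\lambda(su)u\,ds$ is continuous in $(\lambda,u)$ and $M$-Lipschitz in $u$.

\medskip\noindent{\bf Step 1} ({\it Split $V_\lambda$}). By (b), the essential spectrum of
$P_0B_0(0)|_{V_0}$ lies in $[c,\infty)$. Its negative space $E^-$ and its kernel $E$ are thus finite
dimensional. We identify $E$ isometrically with $\R^{\nu_0}$. Put $Y=E^-\oplus E$ and
$$
W^-_\lambda=P_\lambda E^-,\qquad W^+_\lambda=V_\lambda\cap Y^\perp,\qquad
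W_\lambda=W^-_\lambda\oplus W_\lambda^+ .
$$
The space $W_\lambda^+$ is the orthogonal complement of $P_\lambda Y$ in $V_\lambda$, and $P_\lambda|_Y$
tends to the inclusion in norm. Hence, for small $\lambda$, each $u\in V_\lambda$ can be written uniquely
as $u=P_\lambda z+w$ with $z\in E$ and $w\in W_\lambda$, and
\begin{equation}\label{e:dec}
|z|\le2\|u\|,\qquad\|w\|\le3\|u\| .
\end{equation}
Moreover, the orthogonal projections $\Pi^\pm_\lambda$ onto $W_\lambda^\pm$ converge strongly to
$\Pi_0^\pm$.

We claim that there are $\kappa,R>0$ such that, for small $\lambda$,
\begin{equation}\label{e:def}
\pm(B_\lambda(u)w,w)\ge\kappa\|w\|^2\qquad\forall w\in W^\pm_\lambda,\ \|u\|\le2R .
\end{equation}
For $W_\lambda^-$ this follows from (a), because $\dim E^-<\infty$. Suppose it fails for $W^+_\lambda$.
Then there are $(\lambda_k,u_k)\to0$ and unit vectors $w_k\in W^+_{\lambda_k}$ with
$w_k\rightharpoonup w$ and $\limsup(B_kw_k,w_k)\le0$, where $B_k=B_{\lambda_k}(u_k)$. Strong convergence of
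the projections gives $w\in W_0^+$. By (a) and (b),
\begin{align*}
(B_kw_k,w_k)&=(B_k(w_k-w),w_k-w)+2(B_kw,w_k-w)+(B_kw,w)\\
&\ge c\|w_k-w\|^2+(B_0(0)w,w)+o(1).
\end{align*}
Since $B_0(0)$ is positive on $W_0^+$, we get $w=0$ and $\|w_k\|\to0$. This contradiction proves
(\ref{e:def}).

\medskip\noindent{\bf Step 2} ({\it Solve the equation along $W_\lambda$}). Put
$\Pi_\lambda=\Pi^+_\lambda-\Pi_\lambda^-$. Call a self-adjoint operator $B$ \emph{admissible} if
$\|B\|\le M$ and $B$ satisfies the inequalities (\ref{e:def}). Averages of the operators $B_\lambda(u)$
with $\|u\|\le2R$ are admissible. For admissible $B$ and $w=w^++w^-\in W_\lambda$,
\begin{equation}\label{e:mon}
(\Pi_\lambda Bw,w)=(Bw^+,w^+)-(Bw^-,w^-)\ge\kappa\|w\|^2 .
\end{equation}
So for $|z|\le R$ the map $w\mapsto w-\kappa M^{-2}\Pi_\lambda\nabla\Phi_\lambda(P_\lambda z+w)$ has
Lipschitz constant $q=(1-\kappa^2/M^2)^{1/2}$ on the ball $\|w\|\le R$ of $W_\lambda$. The image of $0$ has
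norm at most $|z|$. For $|z|\le r:=(1-q)R$, the map preserves the ball and has a unique fixed point
$\psi_\lambda(z)$ there.

Put $h_\lambda(z)=P_\lambda z+\psi_\lambda(z)$. Then $h_\lambda$ is injective, $h_\lambda(0)=0$, and
$\nabla\Phi_\lambda(h_\lambda(z))\perp W_\lambda$. By (\ref{e:dec}) and uniqueness, every critical point of
norm at most $\rho=r/3$ lies in the image of $h_\lambda$. Uniqueness also shows that $h_\lambda$ is odd if
$\Phi_\lambda$ is even.

\medskip\noindent{\bf Step 3} ({\it Prove that $f_\lambda$ is $C^2$}). Let $B$ be admissible and $z\in E$.
By (\ref{e:mon}) and the Lax--Milgram lemma, there is a unique $S(B)z\in P_\lambda z+W_\lambda$ with
$\Pi_\lambda BS(B)z=0$. For admissible $B$ and $B'$, (\ref{e:mon}) gives
\begin{equation}\label{e:SB}
\|S(B)\|\le1+M/\kappa,\qquad\|S(B')z-S(B)z\|\le\kappa^{-1}\|(B'-B)S(B)z\| .
\end{equation}
Since $\dim E<\infty$, strong convergence $B'\to B$ implies norm convergence $S(B')\to S(B)$.

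We have $h_\lambda(z')-h_\lambda(z)=S(\bar B)(z'-z)$, where $\bar B$ is the average of $B_\lambda$ over the
segment from $h_\lambda(z)$ to $h_\lambda(z')$. By (\ref{e:SB}) and (a), $h_\lambda$ is uniformly Lipschitz
and of class $C^1$. Its derivative at $z$ is $S=S(B)$, where $B=B_\lambda(h_\lambda(z))$. Consequently
$$
df_\lambda(z)\zeta=(\nabla\Phi_\lambda(h_\lambda(z)),P_\lambda\zeta),\qquad
d^2f_\lambda(z)[\zeta,\zeta']=(BS\zeta',P_\lambda\zeta)=(BS\zeta',S\zeta).
$$
The last expression is continuous in $z$, so $f_\lambda\in C^2$. The first formula completes the proof of
(i). The decomposition $V_\lambda=SE\oplus W_\lambda$ is $B$-orthogonal. By (\ref{e:def}) and (\ref{e:mon}),
$B$ is nondegenerate of index $\mu_0$ on $W_\lambda$. This proves (ii).

\medskip\noindent{\bf Step 4} ({\it Let $\lambda\to0$}). Fix $z$ and put
$w_\lambda=(\Pi_\lambda^++\Pi^-_\lambda)\psi_0(z)$. Then $\|w_\lambda\|\le R$ and $w_\lambda\to\psi_0(z)$. By
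(\ref{e:mon}),
$$
\kappa\|\psi_\lambda(z)-w_\lambda\|\le\|\Pi_\lambda\nabla\Phi_\lambda(P_\lambda z+w_\lambda)\|
\to\|\Pi_0\nabla\Phi_0(h_0(z))\|=0 .
$$
So $h_\lambda(z)\to h_0(z)$ and $\nabla f_\lambda(z)\to\nabla f_0(z)$. The gradients are uniformly
Lipschitz, so they converge uniformly. Since $f_\lambda(0)=0$, (iii) follows.\qed

\section{Appendix: Proof of Proposition~\ref{prop:fin}}\label{app:B}

We use coefficients in $\Z_2$ and write $g^s=\{g\le s\}$. The critical groups of an isolated critical
point $z$ at level $c$ are $C_*(g,z)=H_*(g^c,g^c\setminus\{z\})$. We need two standard facts about a $C^2$
function $g$ on Euclidean space that tends to $+\infty$ at infinity; see \cite[Chapter I, \S\S4--5]{Ch} and
\cite[Chapter 8]{MW}.
\begin{enumerate}
\item[(M1)] Let $s<s'$ be regular values with at most one critical value between them, carrying finitely
many critical points. Deformation along the gradient flow and excision identify $H_*(g^{s'},g^s)$ with the
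direct sum of the critical groups of these points.
\item[(M2)] Let $z$ be an isolated critical point of index $i$ and nullity $j$. By the shifting theorem,
either $C_*(g,z)$ is $\Z_2$ concentrated in degree $i$ or in degree $i+j$, or $C_q(g,z)=0$ for all $q$
outside $[i+1,i+j-1]$. If $j=0$, the first case occurs.
\end{enumerate}

\noindent{\bf Step 1} ({\it Fix a pair of sublevel sets}). We use a localization of the type introduced by
Marino and Prodi \cite{MP}. Choose a smooth function $\tilde f$ on the whole space that tends to $+\infty$,
is $C^1$-close to $f_0$ on $\bar B_{r/2}$, and has $0$ as a regular value. The last property is obtained
from Sard's theorem by adding a small constant. Let $g=\beta f_0+(1-\beta)\tilde f$, where $\beta$ is a
radial cut-off that equals $1$ on $B_{r/4}$ and is supported in $B_{r/2}$. If the approximation is close
enough, $0$ is the only critical point of $g$ in $\bar B_{r/2}$. For some $\epsilon>0$ it is then the only
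critical point in $g^{-1}[-\epsilon,\epsilon]$.

Choose $\delta<r/8$ such that $|g|<\epsilon/2$ on $\bar B_{2\delta}$. Let $\beta_1$ be a radial cut-off that
equals $1$ on $B_\delta$ and is supported in $B_{2\delta}$. Put $g_\lambda=g+\beta_1(f_\lambda-f_0)$. For
small $\lambda$, the pair
$$
(Y^+,Y^-)=(g_\lambda^{\epsilon},g_\lambda^{-\epsilon})
$$
is independent of $\lambda$, and $\pm\epsilon$ are regular values. The critical points of $g_\lambda$
between these levels are exactly those of $f_\lambda$. They lie in $B_{\delta/2}$, where
$g_\lambda=f_\lambda$. In the even case we take $\tilde f$ even, so that $g_\lambda$ is even.

\medskip\noindent{\bf Step 2} ({\it Treat the case $k\le1$}). Let $a$ and $a'$ be the Morse indices of $0$
for $f_\lambda$ and $f_{\lambda'}$. We may assume that $f_\lambda$ has no nonzero critical point. Then
$H_*(Y^+,Y^-)$ is $\Z_2$, concentrated in degree $a$. If all critical points of $f_{\lambda'}$ had value $0$,
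this homology would be nonzero in degree $a'\ne a$, by (M1). So $k=1$, and the nonzero critical point $z$ of
$f_{\lambda'}$ has a nonzero value.

Take $s$ strictly between $0$ and $f_{\lambda'}(z)$. The exact sequence of the triple
$(Y^+,g_{\lambda'}^s,Y^-)$ relates $C_*(g_{\lambda'},0)$, $H_*(Y^+,Y^-)$ and $C_*(g_{\lambda'},z)$. The map
between the first two preserves degree, so it vanishes. Hence $C_*(g_{\lambda'},z)$ has Poincar\'e
polynomial $t^a+t^{a'+1}$ if $f_{\lambda'}(z)>0$, and $t^a+t^{a'-1}$ if $f_{\lambda'}(z)<0$. Its total
dimension is $2$, so by (M2) both degrees lie in $[i+1,i+j-1]$, where $i$ and $j$ are the index and nullity
of $z$. These degrees differ by at least $d-1$. Therefore $j\ge d+1$.

\medskip\noindent{\bf Step 3} ({\it Treat the even case}). This is a version of the cohomological argument of
\cite{FR,BC}. Assume $k<\infty$, and write $g$ for $g_\lambda$. Cutting off the Taylor remainder of $g$ in a
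very small ball creates no critical points and does not change $(Y^+,Y^-)$. So we may assume that, near $0$,
$g$ is a nondegenerate quadratic form of index $a$.

Let $H_G^*$ be Borel cohomology for $G=\{\pm1\}$. It takes values in modules over
$H_G^*(\{0\})=\Z_2[\omega]$, where $\deg\omega=1$. For regular values $-\epsilon\le s<0<s'\le\epsilon$, let
$\mathcal I(s,s')\subset\Z_2[\omega]$ be the image of the restriction $H^*_G(g^{s'},g^s)\to H^*_G(\{0\})$.
It is a homogeneous ideal.

The gradient flow is equivariant, so (M1) holds for $H_G^*$, with one summand for each critical orbit. A
nonzero orbit has a neighbourhood consisting of two balls interchanged by $G$. Its summand is therefore
annihilated by $\omega$, and contributes nothing to the restriction to $\{0\}$. The summand of the origin is
$H_G^*(\R^a,\R^a\setminus\{0\})$. It is generated by the Thom class, which restricts to $\omega^a$. Thus
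$\mathcal I(s,s')=(\omega^a)$ when $s$ and $s'$ are close to $0$.

Now move $s'$ up to $s''$ across one critical value. In the exact sequence
$$
H_G^*(g^{s''},g^s)\to H^*_G(g^{s'},g^s)\to H_G^{*+1}(g^{s''},g^{s'})
$$
the last module is annihilated by $\omega$. Hence
$\omega\,\mathcal I(s,s')\subset\mathcal I(s,s'')\subset\mathcal I(s,s')$. If instead $s$ moves down to $s''$
across one critical value, the exact sequence
$$
H_G^*(g^{s'},g^s)\to H^*_G(g^{s'},g^{s''})\to H_G^*(g^{s},g^{s''})
$$
gives $\omega\,\mathcal I(s'',s')\subset\mathcal I(s,s')\subset\mathcal I(s'',s')$. In both cases the exponent
of the generator changes by at most one.

So $\mathcal I(-\epsilon,\epsilon)=(\omega^\gamma)$ for some $\gamma$, and $f_\lambda$ has at least
$|\gamma-a|$ pairs of nonzero critical points. The number $\gamma$ depends only on $(Y^+,Y^-)$. The same
argument for $\lambda'$ therefore gives
$$
k\ge2|\gamma-a|+2|\gamma-a'|\ge2d .
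$$
This completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{AF} J.~C. Alexander and P.~M. Fitzpatrick, Spectral flow is a complete invariant for detecting
bifurcation of critical points, {\it Trans. Amer. Math. Soc.} {\bf 368} (2016).
\bibitem{Am} H. Amann, Saddle points and multiple solutions of differential equations, {\it Math. Z.}
{\bf 169} (1979), 127--166.
\bibitem{BC} T. Bartsch and M. Clapp, Bifurcation theory for symmetric potential operators and the
equivariant cup-length, {\it Math. Z.} {\bf 204} (1990), 341--356.
\bibitem{BM} E. Bierstone and P. Milman, Semianalytic and subanalytic sets, {\it Publ. Math. IH\'ES}
{\bf 67} (1988), 5--42.
\bibitem{CW} A.~M. Candela and N. Waterstraat, Bifurcation of critical points along gap-continuous families
of subspaces, arXiv:1412.6042.
\bibitem{Ch} K.~C. Chang, {\it Infinite Dimensional Morse Theory and Multiple Solution Problems},
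Birkh\"auser, 1993.
\bibitem{CL} S.-N. Chow and R. Lauterbach, A bifurcation theorem for critical points of variational
problems, {\it Nonlinear Anal.} {\bf 12} (1988), 51--61.
\bibitem{Dan} E.~N. Dancer, Bifurcation theory for analytic operators, {\it Proc. London Math. Soc.} (3)
{\bf 26} (1973), 359--384.
\bibitem{DZ} H. Dong and H. Zhang, The Schauder estimates for higher-order parabolic systems with time
irregular coefficients, arXiv:1307.5013.
\bibitem{FR} E. Fadell and P.~H. Rabinowitz, Bifurcation for odd potential operators and an alternative
topological index, {\it J. Funct. Anal.} {\bf 26} (1977), 48--67.
\bibitem{FPR} P.~M. Fitzpatrick, J. Pejsachowicz and L. Recht, Spectral flow and bifurcation of critical
points of strongly-indefinite functionals, Part I, {\it J. Funct. Anal.} {\bf 162} (1999), 52--95.
\bibitem{Hu} W.-H. Huang, Singularities and topological change for deforming domains in manifolds,
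arXiv:2503.17961.
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{Kie} H. Kielh\"ofer, A bifurcation theorem for potential operators, {\it J. Funct. Anal.}
{\bf 77} (1988), 1--8.
\bibitem{LuI} G. Lu, Parameterized splitting theorems and bifurcations for potential operators, Part I:
Abstract theory, {\it Discrete Contin. Dyn. Syst.} {\bf 42} (2022); arXiv:2111.08689.
\bibitem{LuII} G. Lu, Parameterized splitting theorems and bifurcations for potential operators, Part II:
Applications to quasi-linear elliptic equations and systems, {\it Discrete Contin. Dyn. Syst.} {\bf 42}
(2022); arXiv:2111.06134.
\bibitem{LuNote} G. Lu, A note on bifurcation theorems of Rabinowitz type, arXiv:2302.10045.
\bibitem{Lu26} G. Lu, Bifurcations for Lagrangian systems and geodesics I, arXiv:2603.20551.
\bibitem{MP} A. Marino and G. Prodi, Metodi perturbativi nella teoria di Morse, {\it Boll. Un. Mat. Ital.}
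(4) {\bf 11} (1975), 1--32.
\bibitem{MW} J. Mawhin and M. Willem, {\it Critical Point Theory and Hamiltonian Systems}, Springer, 1989.
\bibitem{Mor} C.~B. Morrey, {\it Multiple Integrals in the Calculus of Variations}, Springer, 1966.
\bibitem{PW} J. Pejsachowicz and N. Waterstraat, Bifurcation of critical points for continuous families of
$C^2$ functionals of Fredholm type, arXiv:1307.1043.
\bibitem{PoWa} A. Portaluri and N. Waterstraat, On bifurcation for semilinear elliptic Dirichlet problems
and the Morse--Smale index theorem, arXiv:1301.1458.
\bibitem{Rab} P.~H. Rabinowitz, A bifurcation theorem for potential operators, {\it J. Funct. Anal.}
{\bf 25} (1977), 412--424.
\bibitem{Sma} S. Smale, On the Morse index theorem, {\it J. Math. Mech.} {\bf 14} (1965), 1049--1055;
corrigendum, {\bf 16} (1967), 1069--1070.
\bibitem{Sul} D. Sullivan, Combinatorial invariants of analytic spaces, in {\it Proceedings of Liverpool
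Singularities Symposium I}, Lecture Notes in Math. 192, Springer, 1971, 165--168.
\bibitem{Tak} F. Takens, The minimal number of critical points of a function on a compact manifold and the
Lusternik--Schnirelman category, {\it Invent. Math.} {\bf 6} (1968), 197--244.
\end{thebibliography}
\end{document}
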